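# Summing out the odd spins: a short proof of large deviations and the central limit theorem for $\sum\sigma_i\sigma_{2i}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carinci, Chazottes, Giardinà and Redig proved a large deviation principle, with an explicit free energy, and a central limit theorem for $S_N=\sum_{i\le N}\sigma_i\sigma_{2i}$, where the $\sigma_i$ are independent biased signs. We give a short proof of their full theorem. Summing out the odd spins turns the problem of size $N$ into the same problem of size $\lfloor N/2\rfloor$, with one parameter changed. This parameter stays in the unit disc. The resulting estimate for the Laplace transform gives both limit theorems.

## 1. The theorem and its known proofs

Fix $0<p<1$. Let $\sigma_1,\sigma_2,\dots$ be independent, with $\mathbb P(\sigma_i=1)=p$ and $\mathbb P(\sigma_i=-1)=1-p$. Put

$$
S_N=\sum_{i=1}^N\sigma_i\sigma_{2i},\qquad m=\mathbb E\sigma_1=2p-1 .
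$$

The free energy in [CCGR] is written in the following notation. Let $h=\frac12\log\frac p{1-p}$ and, for real $\lambda$,

$$
M=\begin{pmatrix}e^{\lambda+h}&e^{-\lambda}\\ e^{-\lambda}&e^{\lambda-h}\end{pmatrix},
\qquad v=\begin{pmatrix}e^{h/2}\\ e^{-h/2}\end{pmatrix}.
$$

The eigenvalues of $M$ are $\Lambda_\pm=e^\lambda\big(\cosh h\pm\sqrt{\sinh^2h+e^{-4\lambda}}\big)$. Let $e_+$ be the positive unit eigenvector for $\Lambda_+$, let $A=(v\cdot e_+)^2>0$, and set

$$
\mathcal F_p(\lambda)=\log\Big([p(1-p)]^{3/4}A^{1/2}\Lambda_+\Big)
+\sum_{n\ge1}\frac1{2^{n+1}}\log\Big(1+\Big(\frac{2\cosh h}{A}-1\Big)\Big(\frac{\Lambda_-}{\Lambda_+}\Big)^{n}\Big).\tag{1}
$$

**Theorem** ([CCGR, Theorem 4.1]).

1. *$S_N/N$ satisfies the large deviation principle at speed $N$, with rate function $I_p(x)=\sup_{\lambda\in\mathbb R}(\lambda x-\mathcal F_p(\lambda))$.*
2. *$N^{-1/2}(S_N-\mathbb ES_N)$ converges in law to a centred Gaussian variable with variance $\mathcal F_p''(0)>0$.*

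### Previous proofs

The proof in [CCGR] splits the integers into chains $\{a,2a,4a,\dots\}$ with $a$ odd, a decomposition also used in [FLM]. It solves each chain by a transfer matrix, averages over the chain lengths, and applies the Gärtner–Ellis theorem and Bryc's theorem [Br]. Regularity of the series (1) is read off from the formula, and positivity of the variance is stated without argument. Bryc's theorem requires convergence for complex $\lambda$, whereas the limit is computed there for real $\lambda$.

Later work supplies these points in more general settings.

- Kifer and Varadhan [KV2, §4] prove the large deviation principle for functions of $(X_i,X_{2i},\dots,X_{ki})$ with i.i.d. $X_i$. They count the independent blocks of each size, pass to a limiting series, and justify differentiating it termwise. Ban, Hu and Lai [BHL] extend (1) to $\mathbb N^d$ and differentiate the explicit series.
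- Chazottes and Redig [CR, §4] prove both limit theorems for the multiplicative Ising model, again through chains. They verify Bryc's hypothesis using Dobrushin–Shlosman complete analyticity.
- Central limit theorems for much more general sums are due to Kifer [K] and to Kifer and Varadhan [KV1]. Hafouta and Kifer [HK, §6] treat the i.i.d. case through independent blocks, with a Berry–Esseen bound.

The simplest complete route I know in the literature is to specialize [KV2] for part 1 and [HK] for part 2, identify the variance with $\mathcal F_p''(0)$, and evaluate the series as in [CCGR].

### What is new

The contribution is a proof in which one estimate does all of this work. Let $D=\{\lambda\in\mathbb C:|\operatorname{Im}\lambda|<\pi/4\}$. For $\lambda\in D$, put $t=\tanh\lambda$ and define, with principal logarithms,

$$
x_0=m,\qquad x_{k+1}=\frac{m+tx_k}{1+mtx_k},\qquad
F(\lambda)=\log\cosh\lambda+\sum_{k\ge0}\frac{\log(1+mtx_k)}{2^{k+1}} .\tag{2}
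$$

**Proposition.** *For every $N\ge1$ and $\lambda\in D$,*

$$
\mathbb E\,e^{\lambda S_N}=e^{NF(\lambda)+R_N(\lambda)},\qquad
|R_N(\lambda)|\le\frac{|\tanh\lambda|}{1-|m|}\,(3+\log_2N),\tag{3}
$$

*where $F$ and $R_N$ are holomorphic on $D$ and real on $\mathbb R$.*

The proof rests on the halving identity (6) below. I have not seen (3) or (6) in the literature. They remove the following steps.

| Task | Earlier proofs | This proof |
|---|---|---|
| Existence of the free energy | Decompose into chains, count them by length, justify the limit | Iterate (6) |
| Regularity of the free energy | Estimate the derivatives of the terms of a series | Follows from $\lvert x_k\rvert<1$ |
| Central limit theorem | Complete analyticity and Bryc's theorem, martingale approximation, or normal approximation for unequal blocks | Put $\lambda=iu/\sqrt N$ in (3) |

The devices used are classical. Summing out spins is the decimation of statistical mechanics. The map in (2) is the usual Ising recursion on a tree [Ba, Ch. 4]. Invariant regions for such recursions are a standard way to exclude zeros of partition functions [LSS, PR]. Deducing a central limit theorem from an estimate like (3) is the quasi-powers argument [H].

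Section 2 proves the Proposition and Section 3 deduces the Theorem. Like the earlier proofs, Section 3 uses the Gärtner–Ellis theorem, and the appendix proves the case needed. The only other limit theorems used are Weierstrass's theorem on uniform limits of holomorphic functions and Lévy's continuity theorem.

## 2. Proof of the Proposition

**The disc.** On $D$ we have $\operatorname{Re}\cosh\lambda>0$. We also have $\operatorname{Re}e^{2\lambda}>0$, so $|t|=|e^{2\lambda}-1|/|e^{2\lambda}+1|<1$. The map $u\mapsto(m+u)/(1+mu)$ preserves the unit disc, because

$$|1+mu|^2-|m+u|^2=(1-m^2)(1-|u|^2).$$

By induction, every $x_k$ is holomorphic on $D$ and satisfies $|x_k|<1$. Hence $g_k=\log(1+mtx_k)$ is holomorphic, and the bound $|\log(1+z)|\le|z|/(1-|z|)$ gives

$$
|g_k|\le\frac{|t|}{1-|m|}\le\frac1{1-|m|}.\tag{4}
$$

**Summing out one spin.** For $x\in\mathbb C$ and $s=\pm1$, let $\pi_x(s)=(1+xs)/2$. These weights have total mass $1$ and mean $x$, and $\pi_m$ is the law of a spin. Put $r_k=(1+mtx_k)\cosh\lambda$. Since $e^{\lambda ss'}=(1+tss')\cosh\lambda$ for $s,s'=\pm1$,

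$$
\sum_{s=\pm1}\pi_{x_k}(s)\,e^{\lambda ss'}\,\pi_m(s')
=\frac{(1+tx_ks')(1+ms')}{2}\cosh\lambda
=r_k\,\pi_{x_{k+1}}(s').\tag{5}
$$

**Summing out the odd spins.** Let $Z_k(N)$ be the weighted sum of $e^{\lambda S_N}$ over $\sigma_1,\dots,\sigma_{2N}$, with weight $\pi_{x_k}$ at each odd site and $\pi_m$ at each even site. Thus $Z_0(N)=\mathbb Ee^{\lambda S_N}$ and $Z_k(0)=1$. A spin that does not occur in the exponent contributes a factor $1$.

For odd $i\le N$, the spin $\sigma_i$ occurs in exactly one term of $S_N$, namely $\sigma_i\sigma_{2i}$. By (5), summing over $\sigma_i$ deletes this term, produces a factor $r_k$, and changes the weight of $\sigma_{2i}$ from $\pi_m$ to $\pi_{x_{k+1}}$. Do this for all odd $i\le N$.

The remaining terms are $\sum_{j\le N/2}\sigma_{2j}\sigma_{4j}$. This is $S_{\lfloor N/2\rfloor}$ in the spins $\sigma'_j=\sigma_{2j}$, which now have weight $\pi_{x_{k+1}}$ for odd $j$ and $\pi_m$ for even $j$. Therefore

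$$
\boxed{\,Z_k(N)=r_k^{\,N-\lfloor N/2\rfloor}\;Z_{k+1}(\lfloor N/2\rfloor).\,}\tag{6}
$$

**Iteration.** Let $a_k=\lfloor N/2^k\rfloor-\lfloor N/2^{k+1}\rfloor$, so that $\sum_{k\ge0}a_k=N$. Iterating (6) until the size is $0$ gives

$$
\mathbb Ee^{\lambda S_N}=\prod_{k\ge0}r_k^{a_k}=e^{NF+R_N},
\qquad R_N=\sum_{k\ge0}\Big(a_k-\frac N{2^{k+1}}\Big)g_k .
$$

The coefficient of $g_k$ is the difference of the fractional parts of $N/2^{k+1}$ and $N/2^k$. Its absolute value is therefore at most $\min(1,N/2^k)$, and these minima sum to at most $(1+\log_2N)+2$. With (4), this proves (3). It also shows that the series for $R_N$ converges uniformly on $D$, as does the series in (2). So $F$ and $R_N$ are holomorphic, and all their terms are real for real $\lambda$. ∎

## 3. Proof of the Theorem

We prove both statements with $F$ in place of $\mathcal F_p$, and then check that the two functions agree.

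Put $L_N=NF+R_N$. For real $\lambda$ this equals $\log\mathbb Ee^{\lambda S_N}$. By (3), $L_N/N\to F$ uniformly on $D$, so Weierstrass's theorem gives

$$
L_N/N\to F,\qquad L_N'/N\to F',\qquad L_N''/N\to F''\qquad\text{on }D.\tag{7}
$$

**Large deviations.** The limit $F$ is finite and differentiable on all of $\mathbb R$. The Gärtner–Ellis theorem ([DZ, Theorem 2.3.6], or the appendix) therefore gives the large deviation principle with rate function $\sup_{\lambda\in\mathbb R}(\lambda x-F(\lambda))$.

**The variance.** Each term of $S_N$ has mean $m^2$ and variance $1-m^4$. Distinct terms are independent, except for the $\lfloor N/2\rfloor$ pairs $\sigma_i\sigma_{2i}$, $\sigma_{2i}\sigma_{4i}$, each of which has covariance $m^2-m^4$. So (7) at $\lambda=0$ gives $F(0)=0$, $F'(0)=m^2$, and

$$
F''(0)=\lim_{N\to\infty}\frac{N(1-m^4)+2\lfloor N/2\rfloor(m^2-m^4)}N=(1-m^2)(1+2m^2)>0 .
$$

**The central limit theorem.** Fix $u\in\mathbb R$ and put $\lambda=iu/\sqrt N$, which lies in $D$ for large $N$. By (3), $R_N(\lambda)=O(N^{-1/2}\log N)$. Taylor's formula then gives

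$$
\mathbb E\,e^{iu(S_N-\mathbb ES_N)/\sqrt N}
=\exp\Big(N\big(F(\lambda)-\lambda F'(0)\big)+R_N(\lambda)\Big)
\longrightarrow e^{-F''(0)u^2/2}.
$$

Lévy's continuity theorem gives the Gaussian limit.

**Agreement with (1).** The matrix $M$ is needed only here, because (1) is stated in terms of it. Let $\lambda$ be real. Applying (5) to $s_0,\dots,s_{n-1}$ in turn, and then using $\pi_m(s)=\sqrt{p(1-p)}\,e^{hs}$, we get

$$
r_0\cdots r_{n-1}
=\sum_{s_0,\dots,s_n=\pm1}e^{\lambda(s_0s_1+\dots+s_{n-1}s_n)}\prod_{j=0}^n\pi_m(s_j)
=[p(1-p)]^{\frac{n+1}2}\,v^{T}M^nv .
$$

Since $M$ is symmetric and $|v|^2=2\cosh h$, we have $v^TM^nv=A\Lambda_+^n+(2\cosh h-A)\Lambda_-^n$. The sequence $\log r_k$ is bounded by (4), and $2^{-k-1}=\sum_{n>k}2^{-n-1}$. We may therefore rearrange:

$$
\begin{aligned}
F(\lambda)&=\sum_{k\ge0}\frac{\log r_k}{2^{k+1}}=\sum_{n\ge1}\frac{\log(r_0\cdots r_{n-1})}{2^{n+1}}\\
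&=\sum_{n\ge1}\frac1{2^{n+1}}\bigg[\frac{n+1}2\log\big(p(1-p)\big)+\log A+n\log\Lambda_+
+\log\Big(1+\Big(\frac{2\cosh h}A-1\Big)\Big(\frac{\Lambda_-}{\Lambda_+}\Big)^n\Big)\bigg].
\end{aligned}
$$

As $\sum_{n\ge1}2^{-n-1}=\frac12$ and $\sum_{n\ge1}n2^{-n-1}=1$, this is (1). ∎

The proof also shows that $\mathcal F_p$ extends holomorphically to a strip independent of $p$, and that $\mathbb Ee^{\lambda S_N}$ has no zeros in that strip.

## Appendix: the case of Gärtner–Ellis used above

This is the standard tilting argument. It uses only (7) and $|S_N|\le N$.

Write $Y_N=S_N/N$ and $I(x)=\sup_{\lambda\in\mathbb R}(\lambda x-F(\lambda))$. The function $I$ is nonnegative and lower semicontinuous. It is infinite outside $[-1,1]$, because $F(\lambda)\le|\lambda|$, so its level sets are compact. We show that for $K$ closed and $G$ open,

$$
\limsup_{N\to\infty}\frac1N\log\mathbb P(Y_N\in K)\le-\inf_KI,\qquad
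\liminf_{N\to\infty}\frac1N\log\mathbb P(Y_N\in G)\ge-\inf_GI .
$$

*Upper bound.* Let $c<\inf_KI$. The open sets $H_\lambda=\{x:\lambda x-F(\lambda)>c\}$ cover $K$, so finitely many of them cover $K\cap[-1,1]$. For each of these, Markov's inequality gives

$$\mathbb P(Y_N\in H_\lambda)\le e^{L_N(\lambda)-NF(\lambda)-cN}=e^{-cN+o(N)}.$$

Add these bounds and let $c\uparrow\inf_KI$.

*Lower bound.* Take $x\in G$ with $I(x)<\infty$, and $\delta>0$ with $(x-\delta,x+\delta)\subset G$. The function

$$\lambda\mapsto\lambda x-F(\lambda)-\delta\sqrt{1+\lambda^2}$$

is at most $I(x)-\delta|\lambda|$, so it attains its maximum at some real $\lambda$. At that point,

$$y:=F'(\lambda)=x-\frac{\delta\lambda}{\sqrt{1+\lambda^2}}.$$

Hence $y\in G$, and $\lambda y-F(\lambda)\le\lambda x-F(\lambda)\le I(x)$.

Under the probability measure $d\mathbb Q_N=e^{\lambda S_N-L_N(\lambda)}\,d\mathbb P$, the variable $Y_N$ has mean $L_N'(\lambda)/N\to y$ and variance $L_N''(\lambda)/N^2\to0$. By Chebyshev's inequality, $\mathbb Q_N(|Y_N-y|<\varepsilon)\to1$ for every $\varepsilon>0$. If $\varepsilon$ is so small that $(y-\varepsilon,y+\varepsilon)\subset G$, then

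$$
\mathbb P(Y_N\in G)\ge e^{L_N(\lambda)-N(\lambda y+|\lambda|\varepsilon)}\,\mathbb Q_N(|Y_N-y|<\varepsilon)
\ge e^{-N(I(x)+|\lambda|\varepsilon)+o(N)} .
$$

Let $\varepsilon\downarrow0$ and optimize over $x\in G$. ∎
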